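\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\IF}{\mathbb F}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\Sat}{\overline{\mathcal M}_{\mathrm{En}}^{\mathrm{Sat,ad}}}
\newcommand{\GH}{\overline{\mathfrak M}_{\mathrm{En}}^{GH}}

\title{Flat Orbifolds and the Metric Compactification of Enriques Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ouyang proved that the adjoint Satake compactification of the Enriques period space maps continuously onto the Gromov--Hausdorff compactification of the Ricci-flat Enriques surfaces, and found the limit on each of its $32$ boundary components. We give a shorter proof, starting from the same theorem on K3 surfaces. The components are counted by the position of one vector in a quadratic space over $\IF_2$, and the limiting involutions are read off from three flat orbifolds.
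\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Ricci-flat metric on a K3 surface is determined by its periods, and one would like the same to hold for limits of such metrics. The non-collapsed limits were described in \cite{anderson}. Collapse along elliptic fibrations was studied in \cite{GW}, and general collapse in \cite{SZ}. Odaka and Oshima \cite{OO} conjectured that all limits are parametrized by a Satake compactification, and Ouyang and Tian \cite{OT} proved this. Ouyang \cite{O} then obtained the analogous theorem for Enriques surfaces. The purpose of this paper is to simplify its proof.

A Ricci-flat Enriques surface is the quotient of a hyperk\"ahler K3 surface $X$ by a free isometric involution $\sigma$. The K3 theorem gives the limit of $X$ but says nothing about $\sigma$. One must show that $\sigma$ has a limit, and then find it.

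Let $\rho$ be the Enriques involution of the K3 lattice $\Lambda$. Its centralizer in $O(\Lambda_\IR)$ is $G=O(1,9)\times O(2,10)$. Put $G_\IZ=G\cap O(\Lambda)$, and let $K\subset G$ be maximal compact. On a dense open subset of $\mathcal M_{\mathrm{En}}=G_\IZ\backslash G/K$, the Torelli theorem and Yau's theorem define a map $\Phi^0$ onto the set of Ricci-flat K\"ahler Enriques surfaces of diameter one. Write $\GH$ for the Gromov--Hausdorff closure of that set, and $\Sat$ for the adjoint Satake compactification of $\mathcal M_{\mathrm{En}}$ (see \S\ref{sec:structure}).

\begin{theorem}[{\cite{O}}]\label{thm:main}
The map $\Phi^0$ extends to a continuous surjection
\[
\overline\Phi:\Sat\longrightarrow\GH .
\]
The space $\Sat$ has exactly $32$ boundary components. They are listed in Theorem~\ref{thm:orbits}, and the limit on each of them is given in Theorem~\ref{thm:limits}.
\end{theorem}

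In particular, the collapsed limits are as follows.

\begin{corollary}
A collapsed limit of unit-diameter Ricci-flat Enriques surfaces is one of:
\begin{itemize}
\item a quotient of $\IR^3$ by a space group of type $P2_1/c$, $C2/c$ or $P2/c$;
\item a surface homeomorphic to $S^2$, $\IR\IP^2$ or the closed disk $D^2$;
\item the interval $[0,1]$.
\end{itemize}
\end{corollary}

Our proof is closest to the original one. Like \cite{O}, it rests on the K3 theorem of the preprint \cite{OT}, stated below as Theorem~\ref{thm:K3}. We use no result of \cite{O}, but we keep two of its ideas: to derive continuity from the connectedness of a set of limits, and to test the involution on flat Kummer orbifolds. The savings are in three places.

\begin{itemize}
\item \textbf{Continuity.} We treat the Enriques boundary as the fixed locus of $\rho$ in the K3 boundary, which removes the analysis of weights. Rigidity of involutions follows from the integrality of characters, so the theorem of Colding and Naber on isometry groups is not needed.
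\item \textbf{The count.} One lifting lemma reduces every orbit problem to Witt's theorem over $\IF_2$. This replaces the case-by-case computations with Eichler transvections. The use of discriminant forms follows Nikulin \cite{nikulin} and Sterk \cite{sterk}, and \cite{O} already treats one of the seven types of flags by Witt's theorem.
\item \textbf{The limits.} We multiply each of three flat $3$-tori with involution by a short circle. Two of the products give Lieberman's involution, which is the example used in \cite{O}. The third lives on a torus isogenous to a product of elliptic curves (compare \cite{roulleau}). It realizes the component $b_4$, which in \cite{O} requires a classification of involutions and an exclusion argument. We need neither the gluing of the Kummer lattice nor the convergence of Weierstrass models. In place of the latter we use the stability of Alexandrov surfaces.
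\end{itemize}

Section~2 states the facts about periods and K3 surfaces that we use. Section~3 gives a criterion for involutions to converge. Section~4 constructs $\overline\Phi$ and counts the boundary components, and Section~5 computes the limits.

\section{Preliminaries}

Compact metric spaces are rescaled to diameter one unless we say otherwise.

\subsection{Periods of Enriques Surfaces}

Put $E=U\oplus E_8(-1)$ and
\[
\Lambda=U\oplus E\oplus E,\qquad \rho(u,v,v')=(-u,v',v).
\]
For $v\in E$ write $v^\pm=(0,v,\pm v)$. The eigenlattices of $\rho$ are
\[
\Lambda^+=\{v^+\}\cong E(2),\qquad \Lambda^-=U\oplus\{v^-\}\cong U\oplus E(2).
\]
Let $D_{K3}$ be the symmetric space of positive $3$-planes in $\Lambda_\IR$. The fixed locus of $\rho$ is $D=G/K$. Let $D^0\subset D$ consist of the planes orthogonal to no $(-2)$-vector of $\Lambda$.

The following is standard; see \cite[Ch.~VIII]{BHPV} and \cite[\S12.K]{besse}, or \cite[\S2]{wei}. Every free holomorphic involution of a K3 surface acts as $\rho$ in some marking. Every $P\in D^0$ is the space of self-dual harmonic classes of a marked hyperk\"ahler K3 surface $X_P$, and a unique isometry $\sigma_P$ of $X_P$ induces $\rho$. It is a free involution, and $\Phi^0(P)=X_P/\sigma_P$. The metric depends continuously on $P$ in the smooth topology, hence so does $\sigma_P$, by its uniqueness.

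Since $E(2)$ has no $(-2)$-vectors, every $(-2)$-vector has a nonzero projection to $\Lambda^-_\IR$. Thus $D\setminus D^0$ is a locally finite union of closed submanifolds of codimension at least $2$, and
\begin{equation}\label{eq:connected}
\text{if $\mathcal V\subset D$ is open and connected, then $\mathcal V\cap D^0$ is connected and dense in $\mathcal V$.}
\end{equation}

\subsection{The K3 Compactification}

By a \emph{flag} we mean one of the following chains of primitive isotropic sublattices of $\Lambda$, where $\ell,I,W$ have ranks $1,2,3$. Each flag has a boundary symmetric space $F$.
\[
\begin{array}{c|c|l}
\text{type}&\text{flag}&F\\ \hline
a&\ell&\text{positive $2$-planes in }(\ell^\perp/\ell)_\IR\\
b&W&\text{inner products on $W_\IR$ up to scale}\\
c&\ell\subset W&\text{inner products on $(W/\ell)_\IR$ up to scale}\\
d&I&\text{a point}
\end{array}
\]
Let $D_{K3}^*$ be the union of $D_{K3}$ and all the spaces $F$, with the Satake topology. The adjoint Satake compactification for K3 surfaces is $O(\Lambda)\backslash D^*_{K3}$.

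Fix a flag, with stabilizer $Q\subset O(\Lambda_\IR)$, and a base point $o\in D_{K3}$. The Langlands decomposition $Q=NAM_Q$ at $o$ gives horospherical coordinates
\[
N\times A\times M_Qo\xrightarrow{\ \sim\ }D_{K3},\qquad (n,a,z)\mapsto naz .
\]
The simple roots identify $A$ with $(0,\infty)^r$, where $r=2$ in type $c$ and $r=1$ otherwise. In types $a,b,c$ the orbit $M_Qo$ is equivariantly identified with $F$. In type $b$ this identification sends a plane $P$ to the restriction to $W$ of its majorant, that is, of the intersection form with the sign reversed on $P^\perp$. We use three standard properties of the Satake topology; see \cite{satake,zucker}, \cite[Part~III]{BJ}, and \cite{OO,OT} for this particular case.

\begin{enumerate}
\item[(S1)] The spaces $D^*_{K3}$ and $O(\Lambda)\backslash D^*_{K3}$ are Hausdorff, and $D_{K3}$ is open in $D_{K3}^*$. Each point $\xi$ has a neighborhood $\mathcal V$ that is disjoint from $\gamma\mathcal V$ for all $\gamma\in O(\Lambda)$ with $\gamma\xi\ne\xi$. A finite union of rational Siegel sets has compact closure, and this closure is the same topological space as its closure in the Satake compactification of $D_{K3}$.
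\item[(S2)] In types $a,b,c$, the sets $N\times(T,\infty)^r\times B$, with $B$ a ball about $z\in F$, form a basis for the traces on $D_{K3}$ of the neighborhoods of $z$. In type $d$, the point $ao$ tends to $F$ as $a\to\infty$.
\item[(S3)] In type $c$, sending one or the other coordinate of $a$ to infinity in $(1,a,z)$ gives a curve in $F(\ell)$ and a curve in $F(W)$. Both tend to $z$ as the remaining coordinate tends to infinity. Along the second curve $\ell$ shrinks to zero, while its orthogonal complement in $W_\IR$ stays fixed and carries the inner product $z$.
\end{enumerate}

The \emph{generalized K\"ahler--Einstein metric} of an elliptic K3 surface $\pi:X\to\IP^1$ with holomorphic volume form $\Omega$ is the conformal metric on $\IP^1$ with area form $\pi_*(\Omega\wedge\overline\Omega)$. Outside a finite set it is smooth and has nonnegative curvature, and its completion is $\IP^1$ with the usual topology \cite[\S2.3]{OT}.

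\begin{theorem}[{\cite[Thm.~1.2]{OT}, for the map defined in \cite{OO}}]\label{thm:K3}
The assignment of the hyperk\"ahler metric to its period extends to a Gromov--Hausdorff continuous, $O(\Lambda)$-invariant map $\xi\mapsto X_\xi$ on $D^*_{K3}$, with compact image.
\begin{enumerate}
\item On $F(\ell)$, each $X_\xi$ is $\IP^1$ with a generalized K\"ahler--Einstein metric.
\item On $F(W)$, each $X_\xi$ is $[0,1]$ if $W^\perp/W\cong E_8(-1)^{2}$. Otherwise each $X_\xi$ is a flat orbifold $T^3/\{\pm1\}$.
\item At a point of type $d$, $X_\xi=[0,1]$.
\end{enumerate}
\end{theorem}

\section{Convergence of the Covering Involution}

Let $\mathfrak P$ be the set of isomorphism classes of pairs $(X,\sigma)$, where $X$ is a compact length space of diameter one and $\sigma$ is an isometry with $\sigma^2=1$. We allow $\sigma=1$. In the equivariant Gromov--Hausdorff topology, $(X_i,\sigma_i)\to(X,\sigma)$ if there are $\varepsilon_i$-isometries $f_i:X_i\to X$ with $d(f_i\sigma_i,\sigma f_i)\le\varepsilon_i\to0$. This topology is metrizable, the quotient $X/\sigma$ depends continuously on the pair, and the forgetful map $(X,\sigma)\mapsto X$ is proper by the Arzel\`a--Ascoli argument; see \cite[\S3]{FY}. Therefore
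\[
\Psi^0:D^0\longrightarrow\mathfrak P,\qquad P\mapsto(X_P,\sigma_P)
\]
is continuous and $G_\IZ$-invariant, and its image is relatively compact. This section proves the following criterion.

\begin{proposition}\label{prop:limit}
Let $\xi\in D^*_{K3}$ lie in the closure of $D^0$. If the traces on $D^0$ of the neighborhoods of $\xi$ have a basis of connected sets, then $\Psi^0$ has a limit at $\xi$.
\end{proposition}

The reason is that an involution of a fixed space cannot be deformed.

\begin{lemma}\label{lem:fiber}
The fibers of $(X,\sigma)\mapsto X$ are totally disconnected.
\end{lemma}

\begin{proof}
The group $\operatorname{Isom}(X)$ is compact. The compact set $\{\sigma:\sigma^2=1\}$ maps continuously onto the fiber over $X$, so the fiber is its topological quotient by conjugation. Hence the characters of $\operatorname{Isom}(X)$ are continuous functions on the fiber. They take integer values there, and they separate points by the Peter--Weyl theorem.
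\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
As $\mathcal V$ runs through the basis, the closures of the sets $\Psi^0(\mathcal V)$ form a directed family of nonempty compact connected sets. Their intersection is therefore nonempty and connected. It lies in the fiber over $X_\xi$ by Theorem~\ref{thm:K3}, so it is a single point by Lemma~\ref{lem:fiber}. By compactness this point is the limit.
\end{proof}

\section{Satake Compactification}

\subsection{Structure of the Boundary and Extension of $\Phi^0$}\label{sec:structure}

Let $D^*$ be the closure of $D$ in $D^*_{K3}$, and set $\Sat=G_\IZ\backslash D^*$.

We first check that this agrees with the construction by Siegel sets of $G$ used in \cite{O}. The quotient is Hausdorff by (S1). Indeed, different $O(\Lambda)$-orbits can be separated, and if $\gamma\in O(\Lambda)$ and $\gamma\xi\notin G_\IZ\xi$, then $G_\IZ\mathcal V$ and $G_\IZ\gamma\mathcal V$ are disjoint. A minimal rational parabolic subgroup of $G$ stabilizes isotropic sublattices $\ell^+\subset\Lambda^+$ and $\ell^-\subset I^-\subset\Lambda^-$. Its split component acts on $\ell^+,\ell^-,I^-/\ell^-$ by scalars $e^x,e^y,e^z$, and on a Siegel set $x$, $y-z$ and $z$ are bounded below. The three parts
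\[
x\ge y,\qquad y\ge x\ge z,\qquad z\ge x
\]
lie in Siegel sets of $D_{K3}$, namely those for the chains obtained by inserting $\ell^+$ into $\ell^-\subset I^-$ in the first, second or third place. Now take a finite union $\mathcal S$ of Siegel sets of $G$ with $G_\IZ\mathcal S=D$. By (S1), its closure $\overline{\mathcal S}$ in $D^*$ is compact and has its usual topology. Its image in $G_\IZ\backslash D^*$ is closed and dense. So $G_\IZ\backslash D^*$ is compact and is a topological quotient of $\overline{\mathcal S}$, as in Satake's construction.

\begin{proposition}\label{prop:structure}
\leavevmode
\begin{enumerate}
\item $D^*\setminus D$ is the disjoint union of the fixed loci $F^\rho$ over all $\rho$-invariant flags. Each $F^\rho$ is nonempty and connected.
\item The hypothesis of Proposition~\ref{prop:limit} holds at each point of $D^*$ not of type $d$.
\item For $z\in F(\ell\subset W)^\rho$, the curves in \textup{(S3)} can be taken in $F(\ell)^\rho$ and $F(W)^\rho$.
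\end{enumerate}
\end{proposition}

\begin{proof}
Every point of $D^*$ is fixed by $\rho$, so every boundary point lies in some $F^\rho$. Conversely, take an invariant flag and choose $o\in D$. Then $\rho\in M_Q$, so $\rho$ commutes with $A$ and
\[
\rho(n,a,z)=(\rho n\rho^{-1},a,\rho z).
\]
In type $d$ this gives $Ao\subset D$, so $F\subset D^*$. In the other types it gives
\[
D=N^\rho\times A\times F^\rho ,
\]
which implies $F^\rho\subset D^*$ and (3). The group $N^\rho=\exp(\mathfrak n^\rho)$ is connected. The set $F^\rho$ contains $o$ and is convex, being the fixed set of an isometry of a Hadamard manifold. Hence the sets in (S2) meet $D$ in the connected open sets $N^\rho\times(T,\infty)^r\times(B\cap F^\rho)$, and \eqref{eq:connected} gives (2). At points of $D$, apply \eqref{eq:connected} to balls.
\end{proof}

\begin{theorem}\label{thm:extension}
The map $\Psi^0$ has a continuous $G_\IZ$-invariant extension $\Psi(\xi)=(X_\xi,\sigma_\xi)$ to the points of $D^*$ not of type $d$. The map $\Phi^0$ extends to a continuous surjection $\overline\Phi:\Sat\to\GH$, equal to $X_\xi/\sigma_\xi$ at those points and to $[0,1]$ at the others.
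\end{theorem}

\begin{proof}
A continuous map from a dense subset to a metrizable space extends continuously if it has a limit at every point. So Propositions~\ref{prop:limit} and~\ref{prop:structure} give $\Psi$. They also show that $\Phi^0$ has the limit $X_\xi/\sigma_\xi$ at the same points. At a point of type $d$, each cluster value of $\Psi^0$ is an interval with an isometric involution. Its quotient is an interval, so $\Phi^0$ has the limit $[0,1]$. Invariance passes to limits, and the image of $\overline\Phi$ is compact and dense in $\GH$.
\end{proof}

\subsection{Boundary Components}

The boundary components of $\Sat$ are the images of the sets $F^\rho$, so they correspond to the $G_\IZ$-orbits of invariant flags. We classify these by their images in the discriminant group.

For an even lattice $M$ write $A_M=M^\vee/M$. The maps $v\mapsto v^\pm/2$ identify both $A_{\Lambda^+}$ and $A_{\Lambda^-}$ with
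\[
V=E/2E,\qquad q(\bar v)=v^2/2\bmod 2,
\]
a nondegenerate quadratic space of dimension $10$ over $\IF_2$. The lattice $\Lambda$ consists of the pairs in $(\Lambda^+)^\vee\oplus(\Lambda^-)^\vee$ with equal classes in $V$. Hence $G_\IZ$ consists of the pairs in $O(\Lambda^+)\times O(\Lambda^-)$ that induce the same isometry of $V$.

\begin{definition}
The \emph{shadow} of a primitive isotropic sublattice $I\subset M$ is the subgroup $\bar I=(I_\IQ\cap M^\vee)/I$ of $A_M$.
\end{definition}

Shadows in $V$ are singular subspaces, meaning that $q$ vanishes on them. The shadow of a line $\ell^+\subset\Lambda^+$ is spanned by a nonzero vector $\beta$. Call $v\in\Lambda^-$ \emph{even} if $(v,\Lambda^-)\subset2\IZ$, and \emph{odd} otherwise. We use the same words for the line generated by a primitive isotropic $v$. The shadow of that line is nonzero exactly when $v$ is even.

An invariant flag of a given type is determined by the intersections of its members with $\Lambda^+$ and $\Lambda^-$. The signatures allow only a line $\ell^+$ in $\Lambda^+$, and a line $\ell^-$ and a plane $I^-$ in $\Lambda^-$. Let $S_1\subset\dots\subset S_k$, with $0\le k\le2$, be the distinct nonzero shadows of the intersections with $\Lambda^-$. If $\ell^+$ is present, the \emph{position} of $\beta$ is the first of the $2k+1$ spaces
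\begin{equation}\label{eq:position}
S_1\subset\dots\subset S_k\subset S_k^\perp\subset\dots\subset S_1^\perp\subset V
\end{equation}
that contains it. In the next theorem, which is proved in \S\ref{sec:count}, the line $\ell$ lies in $\Lambda^+$ for types $a_1,c_1$ and in $\Lambda^-$ for types $a_2,c_2$.

\begin{theorem}\label{thm:orbits}
The type of an invariant flag, the dimensions of its shadows and the position of $\beta$ form a complete set of invariants for its $G_\IZ$-orbit. There are $32$ orbits:
\[
\begin{array}{c|l|c|c}
\text{type}&\text{intersections}&\text{dimensions of $\bar\ell^-,\bar I^-$}&\text{orbits}\\ \hline
a_1&\ell^+&&1\\
a_2&\ell^-&0;\ 1&1+1\\
b&\ell^+,\ I^-&1;\ 2&3+3\\
c_1&\ell^+,\ I^-&1;\ 2&3+3\\
c_2&\ell^+,\ \ell^-\subset I^-&(0,1);\ (1,1);\ (1,2)&3+3+5\\
d_1&I^-&1;\ 2&1+1\\
d_2&\ell^+,\ \ell^-&0;\ 1&1+3
\end{array}
\]
\end{theorem}

We follow the labels of \cite{O}. The orbit of $\ell^+$ is $a_{1,1}$. The orbits of odd and of even lines $\ell^-$ are $a_{2,1}$ and $a_{2,2}$. The orbits of type $b$ are
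\[
\begin{array}{c|ccc}
&\beta\in\bar I^-&\beta\not\perp\bar I^-&\beta\in(\bar I^-)^\perp\setminus\bar I^-\\ \hline
\dim\bar I^-=1&b_1&b_2&b_3\\
\dim\bar I^-=2&b_4&b_5&b_6
\end{array}
\]
A flag $\ell\subset W$ lies \emph{over} $b_i$ if $W$ belongs to $b_i$. Over each $b_i$ there is one orbit of type $c_1$. There are two orbits of type $c_2$ over each of $b_1,\dots,b_5$, and one over $b_6$.

\subsection{Lifting Isometries}

Call an even lattice $M$ of signature $(n,n+8)$, $n\ge0$, \emph{admissible} if $2M^\vee\subset M$ and $x^2\in\IZ$ for all $x\in M^\vee$. Then $x^2\bmod 2$ makes $A_M$ a nondegenerate quadratic space over $\IF_2$. Both $\Lambda^\pm$ are admissible.

We use two classical facts about such spaces \cite[Chs.~7, 11]{taylor}. An isometry between two subspaces extends to the whole space (Witt's theorem). In dimension greater than $4$, the orthogonal group is generated by the reflections in vectors with $q=1$. For $n>0$ the next lemma is due to Nikulin \cite[\S3.6]{nikulin}. We also need $n=0$, and give one proof for all $n$.

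\begin{lemma}\label{lem:lift}
If $M,M'$ are admissible of the same signature, then every isometry $\varphi:A_M\to A_{M'}$ is induced by an isometry $M\to M'$.
\end{lemma}

\begin{proof}
Let $M_0=U^n\oplus E_8(-1)$, the only even unimodular lattice of this signature. Suppose first that $M=M'=M_0(2)$, so that $A_M=M_0/2M_0$. Reflections lift, because each class with $q=1$ contains a $(-2)$-vector of $M_0$. Indeed, the $120$ such classes of $E_8(-1)$ are those of its $120$ pairs of roots. Any other such class has a representative $e+kf+v$, where $e,f$ is a hyperbolic basis of one copy of $U$ and $v\perp U$. Changing $k$ by an even integer makes its square $-2$.

In general, $M^\vee(2)$ is an even lattice whose dual is isomorphic to $M(\frac12)$. Its discriminant form is a quadratic space over $\IF_2$. This space is a sum of hyperbolic planes by Milgram's formula \cite[App.~4]{MH}, since the signature is divisible by $8$. A maximal singular subspace thus gives an even unimodular lattice between $M^\vee(2)$ and $M(\frac12)$. So $M$ contains $M_0(2)$ with finite index. Then $S=M/M_0(2)$ is a singular subspace of $A_{M_0(2)}$, and $A_M=S^\perp/S$. Define $S'$ likewise for $M'$; it has the same dimension. Lift $\varphi$ to an isometry $S^\perp\to S'^\perp$ taking $S$ to $S'$, and extend it to $A_{M_0(2)}$ by Witt's theorem. By the first case it comes from an isometry of $M_0(2)$, which takes $M$ to $M'$ and induces $\varphi$.
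\end{proof}

\begin{lemma}\label{lem:flags}
In Lemma~\ref{lem:lift}, let $I_1\subset\dots\subset I_m\subset M$ and $I'_1\subset\dots\subset I'_m\subset M'$ be primitive isotropic sublattices, with $I_i$ and $I_i'$ of rank $i$. If $\varphi(\bar I_i)=\bar I'_i$ for all $i$, then the lift can be chosen to take each $I_i$ to $I'_i$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being Lemma~\ref{lem:lift}. Write $I_1=\IZ e$ and $I'_1=\IZ e'$. If $\bar I_1=0$, then $(e,M)=(e',M')=\IZ$, so $e$ and $e'$ lie in orthogonal summands $H$ and $H'$ isomorphic to $U$.

Otherwise $(e,M)=(e',M')=2\IZ$. Choose $y\in M^\vee$ with $(e,y)=1$, and make it isotropic by subtracting $(y^2)e/2$. Then $H=\langle e,2y\rangle\cong U(2)$ is an orthogonal summand, because $H^\vee=\langle e/2,y\rangle\subset M^\vee$. Let $y'\in M'^\vee$ represent $\varphi(\bar y)$. Since $(e',y')$ is odd, we can add a vector of $M'$ to get $(e',y')=1$. Since $y'^2$ is even, subtracting $(y'^2)e'/2$ makes $y'$ isotropic without changing its class. Put $H'=\langle e',2y'\rangle$.

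In both cases there is an isometry $H\to H'$ that takes $e$ to $e'$ and induces $\varphi$ on $A_H$. Hence $\varphi$ takes $A_{H^\perp}$ to $A_{H'^\perp}$. As $I_i\subset e^\perp=\IZ e\oplus H^\perp$, we have $I_i=\IZ e\oplus J_i$, where $J_i\subset H^\perp$ has shadow $\bar I_i\cap A_{H^\perp}$. The same holds in $M'$. Apply the induction hypothesis to $J_2\subset\dots\subset J_m$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:orbits}}\label{sec:count}

Suppose two flags have the same invariants. Then there is a linear isomorphism $S_k\to S'_k$ that respects the chains, takes $\beta$ to $\beta'$ if $\beta\in S_k$, and matches the linear forms $(\beta,\cdot)$ and $(\beta',\cdot)$ if $\beta\notin S_k$. (Put $S_0=0$, and omit $\beta$ if there is no $\ell^+$.) With $\beta\mapsto\beta'$ it gives an isometry $S_k+\langle\beta\rangle\to S'_k+\langle\beta'\rangle$, which extends to some $\varphi\in O(V)$. If the flags involve a plane $I^-$ but no line $\ell^-$, choose a nonzero $\alpha\in\bar I^-$, and add to the two planes the lines through lifts of $\alpha$ and $\varphi(\alpha)$. Now Lemma~\ref{lem:flags} lifts $\varphi$ to $\Lambda^+$ and to $\Lambda^-$. The two lifts form an element of $G_\IZ$ taking one flag to the other.

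Next, $\bar I^-/\bar\ell^-$ has dimension at most one, as $I^-/\ell^-$ has rank one. Also $\bar I^-\neq0$. Otherwise the proof of Lemma~\ref{lem:flags} would split $U^2$ off $\Lambda^-$, leaving a lattice of rank $8$ with discriminant group $\IF_2^{10}$. So only the dimensions in the table are possible, and \eqref{eq:position} bounds the number of orbits by its last column.

It remains to see that all cases occur. Let $e_0,f_0$ and $e,f$ be hyperbolic bases of $U\subset\Lambda^-$ and $U\subset E$. Take $v_1,v_2\in E_8(-1)$ with $v_1^2=v_2^2=-4$ and $(v_1,v_2)=-2$. Their classes in $V$ are nonzero, distinct and orthogonal. The vectors $h=e+2f+v_2\in E$ and $w=2e_0+2f_0+v_1^-\in\Lambda^-$ are primitive and isotropic. We obtain the following sublattices and shadows:
\begin{equation}\label{eq:reps}
\begin{array}{lll}
\ell^+=\langle e^+\rangle,\ \langle f^+\rangle,\ \langle h^+\rangle,&&\beta=\bar e,\ \bar f,\ \bar e+\bar v_2;\\[2pt]
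\ell^-=\langle e_0\rangle,\ \langle e^-\rangle,\ \langle w\rangle,&&\bar\ell^-=0,\ \langle\bar e\rangle,\ \langle\bar v_1\rangle;\\[2pt]
I^-=\langle e^-,e_0\rangle,\ \langle e^-,w\rangle,&&\bar I^-=\langle\bar e\rangle,\ \langle\bar e,\bar v_1\rangle.
\end{array}
\end{equation}
Their combinations realize every position in every row of the table. The total is $1+2+6+6+11+2+4=32$. \qed

\section{Equivariant Gromov--Hausdorff Limits}

\subsection{Three Flat Models}

Let $R=\operatorname{diag}(1,-1,-1)$. On $T^3=\IR^3/L$ consider the involution $\sigma(x)=Rx+t$, for the following three choices.
\begin{equation}\label{eq:models}
\begin{array}{c|c|c}
\text{model}&L&t\\ \hline
P2_1/c&\IZ^3&(\frac12,0,\frac12)\\[2pt]
C2/c&\IZ^3+\IZ(\frac12,\frac12,0)&(0,0,\frac12)\\[2pt]
P2/c&\IZ^3&(0,0,\frac12)
\end{array}
\end{equation}
Each model is named after the space group generated by $L$, $-1$ and $\sigma$. Since $2t\in L$, the involution descends to $T^3/\{\pm1\}$. It is an isometry for every $R$-invariant inner product $g$. The map $-\sigma$ shifts $x_3\in\IR/\IZ$ by $\frac12$, so it has no fixed point on $T^3$. Solving $\sigma(x)=x$ then shows that the fixed locus in $T^3/\{\pm1\}$ is empty, one circle and two circles, respectively.

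\begin{proposition}\label{prop:models}
For each model there are an invariant flag $W$ of type $b$ and an isomorphism $(W,\rho)\cong(L,R)$ such that, for every $g\in F(W)^\rho$,
\[
\Psi(g)=\bigl((T^3,g)/\{\pm1\},\sigma\bigr).
\]
For $P2/c$ there is also an invariant flag $W'$ of type $b$ such that $W'\cap\Lambda^-=W\cap\Lambda^-$ and $X_\xi=[0,1]$ on $F(W')$.
\end{proposition}

\begin{proof}
Give $T^4=T^3\times\IR/\IZ$ the metric $g+\varepsilon^2ds^2$ and the involution
\[
\hat\sigma(x,s)=(\sigma(x),s+\tfrac12).
\]
It acts freely on $T^4/\{\pm1\}$, because $\hat\sigma$ shifts $s$ and $-\hat\sigma$ shifts $x_3$. It is holomorphic for an orthogonal complex structure preserving the $(s,x_1)$- and $(x_2,x_3)$-planes. So it lifts to a free holomorphic involution of the Kummer surface. Choose a marking in which this lift acts as $\rho$. One marking serves for all $(g,\varepsilon)$, as these form a contractible set. We get an equivariant primitive embedding $j:H^2(T^4,\IZ)(2)\to\Lambda$; see \cite[Ch.~VIII, \S5]{BHPV}. Let $P(g,\varepsilon)\in D$ be the image of the self-dual classes.

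Let $\kappa$ be the flat K\"ahler class and $C_1,\dots,C_{16}$ the exceptional curves. The Kummer construction \cite{kobayashi,donaldson} shows that, for the Ricci-flat metrics in the classes $\kappa-\delta\sum C_i$, the resolution map to $T^4/\{\pm1\}$ is an $o(1)$-isometry as $\delta\to0$. These classes are invariant and the resolution map is equivariant. Hence
\[
\Psi(P(g,\varepsilon))=(T^4/\{\pm1\},\hat\sigma).
\]

Put $W=j(H^2(T^3,\IZ))$ and $W^\dagger=j(ds\wedge H^1(T^3,\IZ))$. Both are invariant flags. The plane $P(g,\varepsilon)$ is the graph of the Hodge star $W_\IR\to W^\dagger_\IR$, which is proportional to $\varepsilon$. So $P(g,\varepsilon)=a_\varepsilon P(g,1)$, where $a_\varepsilon$ acts by $\varepsilon^{-1/2}$ on $W$, by $\varepsilon^{1/2}$ on $W^\dagger$, and trivially on their orthogonal complement. The Cartan involution at $o=P(g,1)$ exchanges $W_\IR$ and $W_\IR^\dagger$, so $\{a_\varepsilon\}$ is the group $A$ for both flags.

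By (S2), as $\varepsilon\to0$ the period tends to the point of $F(W)$ given by the $L^2$ inner product on $H^2(T^3,\IR)$. Poincar\'e duality identifies $W$ with $L$ and this inner product with a multiple of $g$. It identifies $\rho$ with $R$, since $\det R=1$. At the same time $(T^4/\{\pm1\},\hat\sigma)$ collapses to $(T^3/\{\pm1\},\sigma)$. This proves the first assertion.

As $\varepsilon\to\infty$, the period tends to a point of $F(W^\dagger)$ and $T^4/\{\pm1\}$ tends to an interval. In the model $P2/c$ the $x_1$-circle is also a Riemannian factor of $T^4$, so we may stretch it instead. Thus an interval occurs on $F(W')$ for $W'=j(dx_1\wedge H^1(T^4,\IZ))$. It then occurs everywhere on $F(W')$, by Theorem~\ref{thm:K3}(2). Both $W$ and $W'$ meet $\Lambda^-$ in $j\langle dx_1\wedge dx_2,dx_1\wedge dx_3\rangle$.
\end{proof}

\subsection{Two-Dimensional Limits}

A holomorphic or antiholomorphic involution of $\IP^1$ is conjugate to $z$, $-z$, $\bar z$ or $-1/\bar z$. We call these four \emph{kinds} the identity, a rotation, a reflection and an antipodal map. The quotients are $S^2$, $S^2$, $D^2$ and $\IR\IP^2$.

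Let $W\cong L$ come from one of the models, and let $\ell\subset W$ be an invariant line. Shrink $\ell$ as in Proposition~\ref{prop:structure}(3). By continuity, for $z\in F(\ell\subset W)^\rho$ we have
\begin{equation}\label{eq:c}
\Psi(z)=\bigl((T^2,z)/\{\pm1\},\sigma\bigr),\qquad T^2=\IR^3/(L+\ell_\IR).
\end{equation}

\begin{lemma}\label{lem:kinds}
If $\ell$ is generated by $(1,0,0)$, the involution in \eqref{eq:c} is a rotation. If $\ell$ is generated by $(0,m,n)$, it is antipodal when the model is $P2_1/c$ and $m$ is odd, and it is a reflection in all other cases.
\end{lemma}

\begin{proof}
In the first case $\sigma$ agrees modulo $\pm1$ with the nontrivial translation of $x_3$ by $\frac12$. In the second case, use the coordinates $x_1$ and $y=mx_3-nx_2$. Then
\begin{equation}\label{eq:sigma}
\sigma(x_1,y)=(x_1+t_1,\,-y+m/2),
\end{equation}
which reverses orientation. If $t_1=0$, it has fixed points. If $t_1=\frac12$, then $T^2=\IR^2/\IZ^2$ and $\sigma$ has no fixed point on $T^2$, while $-\sigma$ has one exactly when $m$ is even.
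\end{proof}

To carry this information to the components of type $a$, we need a curvature bound across the singular points.

\begin{lemma}\label{lem:alexandrov}
A generalized K\"ahler--Einstein metric makes $\IP^1$ an Alexandrov space of nonnegative curvature.
\end{lemma}

\begin{proof}
Outside its finite singular set $\Sigma$, write the metric as $e^{2u}g_0$, where $g_0$ is round of curvature $1$ with area form $\omega_0$. Then $\Delta u\le1$ off $\Sigma$. For a K\"ahler form $\omega$ on the K3 surface, we have $\pi^*\omega_0\wedge\omega\le C\,\Omega\wedge\overline\Omega$. Integration over the fibers shows that $u$ is bounded below. By the removable singularity theorem for superharmonic functions, $u\in L^1$ and $\Delta u\le1$ on $\IP^1$ as distributions.

The heat flow $u_\tau=e^{\tau\Delta}u$ is smooth and satisfies $\Delta u_\tau\le1$, so $e^{2u_\tau}g_0$ has nonnegative curvature. Moreover $u_\tau\to u$ locally uniformly off $\Sigma$ as $\tau\to0$, and $u_\tau\le u+\tau$. The distance functions therefore satisfy $d_\tau\le e^\tau d$. Conversely, surround the points of $\Sigma$ by disks of $d$-diameter at most $\eta$. Shortcutting a $d_\tau$-geodesic between its first and last visits to each disk gives $d\le(1+o(1))d_\tau+|\Sigma|\eta$. So $d_\tau\to d$ uniformly, and the curvature bound passes to the limit.
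\end{proof}

An isometry of such a sphere, or of $T^2/\{\pm1\}$, is conformal outside a finite set. It is therefore holomorphic or antiholomorphic, so each $\sigma_\xi$ on these spaces has a kind.

\begin{proposition}\label{prop:a}
The involution $\sigma_\xi$ is a rotation on $a_{1,1}$, antipodal on $a_{2,1}$, and a reflection on $a_{2,2}$. In the models, a primitive vector $(0,m,n)\in W\cap\Lambda^-$ is odd exactly when the model is $P2_1/c$ and $m$ is odd.
\end{proposition}

\begin{proof}
Let $Z$ be $F(\ell)^\rho$, or $F(\ell)^\rho\cup F(\ell\subset W)^\rho$ with $W$ from one of the models. By Proposition~\ref{prop:structure}, $Z$ is connected. The spaces $X_\xi$ and their unrescaled quotients $X_\xi/\sigma_\xi$ form continuous families over $Z$. They are two-dimensional Alexandrov spaces of nonnegative curvature, by Lemma~\ref{lem:alexandrov} and because finite isometric quotients preserve the curvature bound. Among compact Alexandrov spaces with fixed dimension and lower curvature bound, the volume is continuous \cite[\S10]{BGP} and the homeomorphism type is locally constant (Perelman's stability theorem \cite{kapovitch}). The ratio of the two areas is $1$ for the identity and $2$ otherwise, and the topology of the quotient separates the other three kinds. So the kind is constant on $Z$, and it depends only on the orbit of $\ell$.

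By Lemma~\ref{lem:kinds}, $a_{1,1}$ gives rotations. Of the two orbits of lines in $\Lambda^-$, one gives antipodal maps and the other gives reflections, since both kinds occur. In $P2_1/c$ the vectors $(0,1,1)$ and $(0,1,0)$ give antipodal maps, while their difference gives a reflection. A difference of even vectors is even, so the antipodal orbit is the odd one. The last assertion now follows from Lemma~\ref{lem:kinds}.
\end{proof}

\subsection{The Components of Type $b$}

\begin{proposition}\label{prop:b}
The models $P2_1/c$, $C2/c$ and $P2/c$ belong to $b_3$, $b_4$ and $b_5$, respectively. On $b_1$, $b_2$ and $b_6$ we have $X_\xi=[0,1]$.
\end{proposition}

\begin{proof}
By \eqref{eq:reps}, $b_1$ and $b_2$ are represented by the primitive closures of $\langle e^-,e_0,e^+\rangle$ and $\langle e^-,e_0,f^+\rangle$. These are maximal isotropic in the summand $U^3$ of $\Lambda$. Hence $W^\perp/W\cong E_8(-1)^2$ and $X_\xi=[0,1]$.

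For $P2_1/c$ the plane $I^-$ contains an odd vector, so $\dim\bar I^-=1$. The limit is three-dimensional, which leaves only $b_3$.

For the other two models all vectors of $I^-$ are even, so $\dim\bar I^-=2$. The condition $\beta\in\bar I^-$ says that $\frac12((1,0,0)+v)\in\Lambda$ for some $v\in I^-$. Since $W$ is primitive, this means that $L$ contains a vector with $x_1=\frac12$. So $C2/c$ belongs to $b_4$, and $P2/c$ belongs to $b_5$ or $b_6$.

For $P2/c$, the involution \eqref{eq:sigma} fixes all four cone points of $T^2/\{\pm1\}$ if $m$ is even, and none if $m$ is odd. As $\Psi$ is $G_\IZ$-invariant, this gives two inequivalent flags of type $c_2$. There is only one such orbit over $b_6$, so $P2/c$ belongs to $b_5$.

Finally, the flag $W'$ of Proposition~\ref{prop:models} has $\dim\bar I^-=2$ and a one-dimensional limit. It is not in $b_4$ or $b_5$, so it is in $b_6$.
\end{proof}

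\subsection{The Quotient on Each Component}

\begin{theorem}\label{thm:limits}
At a boundary point $\xi$, the space $\overline\Phi(\xi)$ is a quotient of the K3 limit $X_\xi$ by an isometric $\IZ_2$-action. It is given by the following table, in which $i$ ranges over $3,4,5$ and the last column counts components.
\[
\begin{array}{l|c|c|c|c}
\text{components}&X_\xi&\text{fixed locus}&\overline\Phi(\xi)&\#\\ \hline
b_3&T^3/\{\pm1\}&\text{empty}&\IR^3/(P2_1/c)&1\\
b_4&T^3/\{\pm1\}&\text{one circle}&\IR^3/(C2/c)&1\\
b_5&T^3/\{\pm1\}&\text{two circles}&\IR^3/(P2/c)&1\\
a_{1,1};\ c_1\text{ over }b_i&\IP^1&\text{two points}&S^2&4\\
a_{2,1};\ c_2\text{ over }b_3,\ \ell\text{ odd}&\IP^1&\text{empty}&\IR\IP^2&2\\
a_{2,2};\ c_2\text{ over }b_i,\ \ell\text{ even}&\IP^1&\text{one circle}&D^2&6\\
\text{all others}&[0,1]&&[0,1]&17
\end{array}
\]
On $b_3,b_4,b_5$ the flat metric is $\xi$ and the involution is given by \eqref{eq:models}. On the components of type $c$ over them, the metric and the involution are given by \eqref{eq:c}. On the components of type $a$, the sphere $X_\xi$ carries its generalized K\"ahler--Einstein metric.
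\end{theorem}

\begin{proof}
The first three rows follow from Propositions~\ref{prop:models} and~\ref{prop:b}. The next three follow from Lemma~\ref{lem:kinds} and Proposition~\ref{prop:a}. The remaining components are $b_1,b_2,b_6$, the eight of type $c$ over them, and the six of type $d$. On these $X_\xi=[0,1]$, by Proposition~\ref{prop:b}, by continuity along (S3), and by Theorem~\ref{thm:K3}(3), respectively. The quotient is then again an interval.
\end{proof}

Theorems~\ref{thm:extension}, \ref{thm:orbits} and~\ref{thm:limits} together prove Theorem~\ref{thm:main} and its corollary.

\end{document}
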